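# The Quark-Resonance Model to All Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the vector channel of the quark-resonance model of Pallante and Petronzio to all orders in the inverse cutoff, at leading order in $1/N_c$. The whole tower of non-renormalizable interactions sums to a closed formula with a $2\times2$ quark-loop matrix. At each order the logarithmic corrections depend on finitely many renormalized constants, and the first four powers of the logarithm determine all higher ones. We then find exactly which two-point functions are limits of models that respect analyticity and unitarity and have no vector bound state. The criterion is that a geometric mean of the spectral density be at least $\frac12(\mu_Q^2+\frac18)$ times the parton value, where $\mu_Q$ is the magnetic moment of the constituent quark. We also obtain optimal lower bounds, at every order, on the pure power corrections, which had been left undetermined. We apply the bounds to the fitted couplings of the model and to spectra of narrow resonances.

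## 1 Introduction.

Below about 1 GeV the light mesons are described by chiral Lagrangians, whose couplings are left free by symmetry [1]. Quark models of the Nambu–Jona-Lasinio (NJL) type [2] reduce this freedom by generating the meson Lagrangian from a loop of constituent quarks. The extended NJL (ENJL) model [3] keeps the four-quark operators of dimension six. Its two-point functions are known to all orders in the momenta [4].

Pallante and Petronzio [5] enlarged this framework to the quark-resonance (QR) model, which admits every chiral invariant interaction suppressed by the cutoff $\Lambda_\chi$. They found that finitely many vertices generate the corrections of order $(Q^2/\Lambda_\chi^2)\ln(\Lambda_\chi^2/Q^2)$, whereas the whole tower enters the pure power corrections. They fitted the former to the vector two-point function and left the latter undetermined (see also [6]).

Later work has followed special families of operators. Quasilocal models use separable derivative vertices in the leading logarithmic approximation [7], and nonlocal models use a chosen form factor [8]. Peris, Perrottet and de Rafael [9] selected an infinite tower that cancels the quark-antiquark cut. In the scalar sector, derivative operators are known to make the NJL model equivalent to a Yukawa theory [10]. To our knowledge, the set of vector two-point functions allowed by the general tower has not been determined.

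We determine it here, in three steps.

* **A.** We sum the tower in closed form. This extends the result of [5] to every power of $1/\Lambda_\chi$ and of the logarithm.
* **B.** We prove that the causal QR models are dense among all spectral measures and quark form factors allowed by analyticity, unitarity and the value of the charge.
* **C.** We deduce a necessary and sufficient condition on the two-point function, and optimal bounds on the pure power terms.

Several tools are borrowed. The reduction of vertices follows on-shell effective theory [11], and formula A has the form of a $K$-matrix with a production vector [12]. The necessity of the inequalities follows the classical method of unitarity bounds [13], which has recent bootstrap extensions [14]. Our construction uses the $N/D$ idea [15]. The main new step is the sufficiency in B, which shows that local quark Lagrangians fill the entire allowed region. It is a precise version, for this channel, of Weinberg's principle that a general Lagrangian contains nothing beyond general principles and symmetry [16].

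Section 2 defines the model and section 3 reduces its vertices. Section 4 gives the exact two-point function. Section 5 treats the power corrections, and section 6 contains the applications. Three technical steps are given in the appendices.

## 2 The model.

As in [5], we work in the chiral limit, at leading order in $1/N_c$ and without gluon corrections. We write $\Lambda$ for the cutoff and $M$ for the constituent quark mass, with $\Lambda>2M>0$. After expanding around the flavour symmetric vacuum, the bosonized Lagrangian is

$$
{\cal L}=\bar Q(i\hat d-M)Q+\sum_i\bar Q\,{\cal O}_i\,Q+{\cal L}_B .
\tag{1}
$$

A hat denotes contraction with $\gamma^\mu$, and $d_\mu=\partial_\mu+\Gamma_\mu$. In the absence of pions, $\Gamma_\mu=-iv_\mu$, where $v_\mu$ is the external vector source. The ${\cal O}_i$ are all local operators allowed by chiral symmetry, Lorentz invariance, P and C. The term ${\cal L}_B$ is the general local boson Lagrangian, of order $N_c$.

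The fields are those of [5], except that we allow any finite number of homogeneously transforming vector fields $W^i_\mu$. We also keep the $\sigma_{\mu\nu}$ vertices, which were dropped there.

The kinetic term in (1) involves no loss of generality. An operator $(\hat p-M)Z(\hat p)$ is brought to this form, order by order, by $Q\to Z(i\hat d)^{-1/2}Q$. The new vertices are again of the type ${\cal O}_i$, and the Jacobian is local.

We use dimensional regularization with scale $\Lambda$. A gauge invariant regulator that changes the loops by analytic functions of the momenta amounts to a change of ${\cal L}_B$. This covers the proper time cutoff and its power divergences.

For the currents $V^a_\mu=\bar q\gamma_\mu\lambda^aq/\sqrt2$ we define

$$
i\int d^4x\,e^{iqx}\langle TV^a_\mu(x)V^b_\nu(0)\rangle=(q_\mu q_\nu-g_{\mu\nu}q^2)\,\delta^{ab}\,\Pi(s),\qquad s=q^2=-Q^2 .
\tag{2}
$$

The full on-shell quark vertex is $F_1\gamma^\mu+F_2\,i\sigma^{\mu\nu}q_\nu/2M$. The Sachs form factors are

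$$
\begin{pmatrix}G_M\\G_E\end{pmatrix}=S\begin{pmatrix}F_1\\F_2\end{pmatrix},\qquad
S=\begin{pmatrix}1&1\\1&s/4M^2\end{pmatrix},
\tag{3}
$$

and $\mu_Q=G_M(0)$. For $t>4M^2$ we put $\beta=\sqrt{1-4M^2/t}$ and

$$
\rho_0=\frac{N_c}{12\pi^2},\qquad \rho_M=\rho_0\beta,\qquad \rho_E=\frac{2M^2}{t}\rho_0\beta,\qquad \rho_D=\rho_M+\rho_E .
\tag{4}
$$

## 3 The Lagrangian to all orders in $1/\Lambda_\chi$.

At large $N_c$ the function $\Pi$ is obtained from the stationary value of the quadratic boson action. By the symmetries, the transverse part of $v_\mu$ mixes only with the transverse parts of the $W^i_\mu$. We label these fields by $A$, with $A=0$ for $v$.

Consider a vertex with one such field and quark momenta $p$ and $p'=p+q$. It is a sum of products of $\hat p$, $\hat p'$ and one of $\gamma^\mu,p^\mu,p'^\mu$, with coefficients polynomial in $p^2,p'^2,s$. Move $\hat p'$ to the left and $\hat p$ to the right, and divide by $\hat p'-M$ and $\hat p-M$. Then use

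$$
(p+p')^\mu=\hat p'\gamma^\mu+\gamma^\mu\hat p-i\sigma^{\mu\nu}q_\nu .
$$

Up to terms proportional to $q^\mu$, every vertex becomes

$$
u_{1A}(s)\gamma^\mu+u_{2A}(s)\frac{i\sigma^{\mu\nu}q_\nu}{2M}+(\hat p'-M)X_A^\mu+Y_A^\mu(\hat p-M).
\tag{5}
$$

Here $X_A,Y_A,u_{1A},u_{2A}$ are polynomials, and the last two are real by hermiticity.

In a quark loop, the terms with $X_A$ or $Y_A$ cancel a propagator. The remaining tadpole is a polynomial in $q$. The same holds for the tadpoles of vertices with two bosons. Thus only the Dirac and Pauli vertices generate non-analytic terms.

Their loops are computed in Appendix A. Up to polynomials they form the matrix $s\,j(s)$, where

$$
j=\rho_0\,\Omega L+j_r,\qquad
L(s)=\int_0^1d\alpha\,\ln\frac{\Lambda^2}{M^2-\alpha(1-\alpha)s},
\tag{6}
$$

$$
\Omega=\begin{pmatrix}1+2M^2/s&3/2\\3/2&1+s/8M^2\end{pmatrix},\qquad
j_r=-\rho_0\Big(\frac{2M^2}{s}L(0)+\frac13\Big)\begin{pmatrix}1&0\\0&0\end{pmatrix}.
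$$

The matrix $j$ is regular at $s=0$, and $j_{11}$ is the usual ENJL bubble.

Let $u=(u_0,u_W)$ be the matrix with columns $(u_{1A},u_{2A})^T$. The kernel of the quadratic action is then

$$
R(s)+s\,u^Tj\,u,\qquad
R=\begin{pmatrix}s\,r_0&s\,r^T\\ s\,r&-m\end{pmatrix},
\tag{7}
$$

where $R$ collects all local terms. The factors of $s$ in $R$ follow from invariance under $v_\mu\to v_\mu+\partial_\mu\epsilon$. The same invariance gives $u_{10}(0)=1$. We assume $\det m(0)\ne0$, so that there is no massless vector meson.

For an infinite tower, $u$ and $R$ are power series in $s$, and the algebra below holds order by order. We call the model **convergent** if these series converge for $|s|<\Lambda^2$. This makes precise the assumption that $\Lambda$ is the scale of the operators.

## 4 The Vector Meson Lagrangian.

### 4.1 The exact two-point function

Set $v=1$ in the quadratic form (7) and shift $W=s\,m^{-1}r+W'$. The form becomes

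$$
s\,c-W'^TmW'+s\,F^TjF,\qquad F=f+u_WW',
$$

where we define

$$
c=r_0+s\,r^Tm^{-1}r,\qquad f=u_0+s\,u_Wm^{-1}r,\qquad K=u_Wm^{-1}u_W^T .
\tag{8}
$$

At the stationary point $mW'=s\,u_W^TjF$. Hence $F=f+sKjF$ and $W'^TmW'=s(F-f)^TjF$. The vector $F$ is the total on-shell quark vertex, and the stationary value is $s\Pi$. We have obtained the following.

**Result A.** *To all orders in $1/\Lambda$,*

$$
\boxed{\ \Pi=c+f^Tj\,(1-sKj)^{-1}f,\qquad \begin{pmatrix}F_1\\F_2\end{pmatrix}=(1-sKj)^{-1}f\ }
\tag{9}
$$

*where $c$, $f$ and $K=K^T$ are real power series in $s$, with $f_1(0)=1$. In a convergent model they are meromorphic for $|s|<\Lambda^2$ and regular at the origin. Conversely, every such meromorphic triple comes from a convergent model.*

The converse is proved in Appendix B.

We call a model **minimal** if $f_2=K_{12}=K_{22}=0$. We then write $f,K,F$ for $f_1,K_{11},F_1$, and $j_D=j_{11}$, so that

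$$
\Pi=c+\frac{f^2j_D}{1-sKj_D},\qquad F=\frac{f}{1-sKj_D}.
\tag{10}
$$

The ENJL result [4] has $c=0$, $f=1$ and $K=8\pi^2G_V/N_c\Lambda^2$. The QR parametrization of [6] is also minimal.

### 4.2 The logarithmic contributions

For $Q\gg M$ we have $L\simeq\ln(\Lambda^2/Q^2)+2$. To display its powers, define

$$
\tilde f=(1-sKj_r)^{-1}f,\qquad \tilde K=(1-sKj_r)^{-1}K,\qquad {\cal M}=\rho_0\,s\tilde K\Omega .
$$

Then $F=\tilde f+{\cal M}LF$, and (9) becomes

$$
\Pi=c+f^Tj_r\tilde f+\sum_{n\ge1}\pi_nL^n,\qquad
\pi_n=\rho_0\,\tilde f^T\Omega\,{\cal M}^{n-1}\tilde f .
\tag{11}
$$

This has three consequences.

* **Finitely many constants enter at each order.** We have $K=O(\Lambda^{-2})$, and each further power of $s$ in $f$ or $K$ costs $\Lambda^{-2}$. At order $\Lambda^{-2P}$ there are therefore at most $P+1$ powers of $L$. Their coefficients contain finitely many Taylor coefficients of $f$ and $K$, and none of $c$.

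* **Four powers of the logarithm determine all others.** The Cayley–Hamilton theorem gives
$$
\pi_{n+2}=({\rm tr}\,{\cal M})\,\pi_{n+1}-(\det{\cal M})\,\pi_n .
\tag{12}
$$
If $\pi_1\pi_3\ne\pi_2^2$, the cases $n=1,2$ fix the two coefficients in terms of $\pi_1,\dots,\pi_4$. Otherwise $\pi_{n+1}-(\pi_2/\pi_1)\pi_n$ obeys (12) and vanishes for $n=1,2$, so the sequence is geometric.

* **A minimal model has exactly $2P$ logarithmic constants through order $\Lambda^{-2P}$.** Write $f=1+\sum a_ks^k$ and $K=\sum K_ks^k$. The constants are $a_1,\dots,a_P$ and $K_0,\dots,K_{P-1}$. They are independent, because $\pi_1$ and $\pi_2$ determine $\tilde f$ and $\tilde K$.

At first order the first statement recovers that of [5], with one refinement. By (8), $f$ contains the non-logarithmic mixing $r$, which in a cutoff scheme receives contributions from the whole tower. In the complete two-point function, finiteness therefore holds for the renormalized constants in $f$ and $K$.

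### 4.3 The quark-antiquark cut

Take a convergent model and $4M^2<t<\Lambda^2$. Since $f=(1-tKj)F$ is real,

$$
f^TjF=F^\dagger jF-t\,(jF)^\dagger K(jF),
$$

and the last term is real. Away from isolated poles, the spectral density is therefore

$$
\rho(t)\equiv\frac1\pi{\rm Im}\,\Pi(t+i0)=\rho_M|G_M|^2+\rho_E|G_E|^2 .
\tag{13}
$$

The function $G_E$ continues meromorphically across the open cut, and $G_E(0)=1$. Hence $\rho$ can vanish only at isolated points.

No convergent tower removes the cut. A tower that does remove it has radius of convergence at most $4M^2$. The scale $2M$ of the operators used in [9] is thus unavoidable.

## 5 The power contributions.

### 5.1 Causal models

The function $c$ in (9) is arbitrary, so any restriction on it needs an assumption beyond the cutoff. We call a convergent model **causal** if it satisfies three conditions.

1. There is a finite positive measure $\sigma$ on $[4M^2,\infty]$ such that
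$$
\Pi(s)-\Pi(0)=s\int\frac{t}{t-s}\,d\sigma(t)\equiv\sum_{n\ge1}\Pi_ns^n .
\tag{14}
$$
We denote its absolutely continuous part by $\rho(t)\,dt/t^2$.
2. The form factors extend analytically to the plane cut along $[4M^2,\infty)$. They are continuous up to the cut and polynomially bounded.
3. On the whole cut, $\rho\ge\rho_M|G_M|^2+\rho_E|G_E|^2$.

These are the usual requirements of analyticity and unitarity for a stable fermion with no vector bound state. They allow arbitrary new channels above the cutoff.

From now on the index $a$ takes the values $M,E$. For minimal models it takes the single value $D$, with $G_D=F$.

We map the cut plane onto $|z|<1$ by $s=16M^2z/(1+z)^2$. On the upper lip $z=e^{i\theta}$ and $t=4M^2/\cos^2(\theta/2)$, with $0<\theta<\pi$. Introduce the probability measure

$$
d\omega=\frac{d\theta}{\pi}=\frac{2M\,dt}{\pi t\sqrt{t-4M^2}} .
\tag{15}
$$

Using $\beta=\sin(\theta/2)$ and $dt=\pi t\tan(\theta/2)\,d\omega$, we find $\rho_a\,dt/t^2=|\varphi_a|^2d\omega$, where

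$$
\varphi_M=\sqrt{\frac{\pi\rho_0}{32M^2}}\,(1-z)(1+z)^{1/2},\qquad
\varphi_E=\frac{1+z}{\sqrt8}\,\varphi_M,\qquad
\varphi_D=\frac{1+\varepsilon z}{\sqrt{8\varepsilon}}\,\varphi_M,
\tag{16}
$$

and $\varepsilon=5-2\sqrt6$.

Let $H^2$ be the space of power series in $z$ with real, square summable coefficients. We call $(\sigma,G_a)$ **admissible** if

$$
h_a\equiv\varphi_aG_a\in H^2,\qquad \sum_a|h_a|^2\,d\omega\le d\sigma,\qquad G_E(0)=1 .
\tag{17}
$$

In the minimal case the last condition is $G_D(0)=1$.

By convergence of models we mean locally uniform convergence of $\Pi-\Pi(0)$ and of the $G_a$ in the cut plane, at fixed $M$ and $\Lambda$. For $\Pi$ this is equivalent to weak convergence of $\sigma$, because the $\Pi_n$ are the moments of $1/t$ on a compact interval.

**Result B.** *A set $(\sigma,G_a)$ is a limit of causal models if and only if it is admissible. The same holds within the minimal class. In that class, any finite number of Taylor coefficients of $K$ can also be made to converge to prescribed values.*

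We use three classical theorems [17]:

* (Smirnov) A quotient of a bounded analytic function by a bounded outer function lies in $H^2$ if its boundary values are square integrable.
* (Beurling) The polynomial multiples of an outer function in $H^2$ are dense in $H^2$.
* (Fejér–Riesz) A non-negative cosine polynomial equals $|p(e^{i\theta})|^2$ for a real polynomial $p$.

The functions $\varphi_a$ and $1\pm z$ are outer.

For necessity, condition 2 makes $(1+z)^kG_a$ bounded for some $k$. Condition 3 and Smirnov's theorem then give (17).

Along a convergent sequence, the $h_a$ are bounded in $H^2$ by the total mass of $\sigma$, so they converge weakly. For continuous $w\ge0$, the functional $\int w|h_a|^2d\omega$ is weakly lower semicontinuous. Thus (17) survives the limit.

### 5.2 Construction of the models

We now prove sufficiency. The topology is metrizable, so the following approximations can be made one after another.

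**Step 1: saturating unitarity.** Regard $d\sigma-\sum|h_a|^2d\omega$ as an even positive measure on the circle. Its Fejér means converge to it weakly, and they have the form $|p|^2d\omega$.

Add $z^lp(z)$ to one of the $h_a$ and let $l\to\infty$. The added term vanishes at $z=0$ and tends to zero locally uniformly. The interference term tends weakly to zero by the Riemann–Lebesgue lemma.

We may therefore assume $d\sigma=\sum|h_a|^2d\omega$. It is then enough to approximate each $h_a$ in the norm of $H^2$.

**Step 2: polynomial form factors.** Beurling's theorem, applied to $(1-z)^2\varphi_a$, lets us assume that each form factor is

$$
G^*=(1-z)^2p(z),
$$

with $p$ a real polynomial. Replacing $p(z)$ by $p(\lambda z)$, with $\lambda$ close to 1, removes any zeros of $p$ on the circle. A constant factor close to 1 restores the charge. The factor $(1-z)^2$ keeps $F_1$ and $F_2$ finite at threshold.

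**Step 3: removing the zeros.** Let $s_1,\dots,s_J$ be the images of the zeros of $p$ in $|z|<1$, counted with multiplicity. Put

$$
\phi(s)=\frac{(s-4M^2)\prod_{k=1}^J(s-s_k)}{\big(1+\sqrt{1-s/\Lambda^2}\,\big)^{2J+2}} .
\tag{18}
$$

This function is real analytic for $|s|<\Lambda^2$, and it has a finite non-zero limit at infinity. Moreover

$$
s-4M^2=-4M^2\,\frac{(1-z)^2}{(1+z)^2}.
$$

Hence $D^*=\phi/G^*$ is analytic for $|z|<1$, and continuous and non-zero for $|z|\le1$.

**Step 4: choosing the denominators.** Appendix C provides functions $D_a$, uniformly as close to $D_a^*$ as we wish, with $D_a(0)=D^*_a(0)$ and

$$
{\rm Im}\,D_a(t+i0)=-\pi t\,\rho_a(t)\,N_a(t).
\tag{19}
$$

Here $N_a$ is a real rational function whose only pole is at $s=-\Lambda^2$. The functions $G_a=\phi_a/D_a$ are bounded and continuous, and they approximate $G_a^*$ uniformly.

Define $\Pi$ by (14), with $d\sigma=\sum|\varphi_aG_a|^2d\omega$. Conditions 1–3 hold by construction.

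**Step 5: identifying the Lagrangian.** Let $j_M=\rho_0L$ and $j_E=j_D-j_M$, so that ${\rm Im}\,j_a=\pi\rho_a$ for each $a$. By (19), the function

$$
B_a=D_a+sN_aj_a
$$

is real on the cut. By Schwarz reflection it is analytic for $|s|<\Lambda^2$, and $B_a(0)\ne0$. With $g_a=\phi_a/B_a$ and $\kappa_a=N_a/B_a$ we have

$$
G_a=\frac{g_a}{1-s\kappa_aj_a}.
\tag{20}
$$

Next put

$$
c=\Pi-\sum_a\frac{g_a^2j_a}{1-s\kappa_aj_a}=\Pi-\sum_a\frac{\phi_a^2j_a}{B_aD_a}.
\tag{21}
$$

Inside the disc, the spectral density is Hölder continuous because $D_a=B_a-sN_aj_a$. Hence $\Pi$ is continuous up to the cut. On the cut,

$$
{\rm Im}(j_a/D_a)=\pi\rho_aB_a/|D_a|^2,
$$

so the imaginary parts in (21) cancel. By reflection, $c\prod_aB_a$ is analytic for $|s|<\Lambda^2$. Thus $c$ is meromorphic there and regular at the origin.

In the minimal case, (20) and (21) are exactly (10). In the general case, take

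$$
f=S^{-1}g,\qquad K=S^{-1}{\rm diag}(\kappa_M,\kappa_E)\,(S^{-1})^T .
$$

This gives (9) with $j$ replaced by $S^T{\rm diag}(j_M,j_E)S$. By (6) that matrix differs from $j$ by a polynomial, which is absorbed in $R$. Also $f_1(0)=g_E(0)=1$. Result A now supplies a convergent model.

Finally, in the minimal case $K=N/(D+sNj_D)$. Let $K^*$ be a polynomial with the prescribed coefficients. Appendix C allows us to give $N$ the same initial Taylor coefficients as $K^*D^*/(1-sK^*j_D)$. The corresponding coefficients of $K$ then tend to those of $K^*$ as $D\to D^*$. This completes the proof of Result B.

### 5.3 The optimal bounds

By Result B, a bound that is sharp on the admissible set cannot be improved by any information about the tower. We call such a bound optimal: equality is approached by causal models whose input constants tend to the given values.

**The pure power terms.** Expand $(1+z)^{n-1}h_a=\sum_kh^{(n)}_{a,k}z^k$. On the circle $1/t=|1+z|^2/16M^2$. Equation (17) and Parseval's identity therefore give

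$$
\Pi_n=\int t^{1-n}d\sigma\ \ge\ (16M^2)^{1-n}\sum_a\sum_{k=0}^{n}\big(h^{(n)}_{a,k}\big)^2 .
\tag{22}
$$

The right side depends only on the Taylor coefficients of the form factors through order $s^n$.

This bound is optimal. By Beurling's theorem, adding $z^{n+1}$ times a polynomial to $h_a$ makes the omitted terms arbitrarily small. One then takes $d\sigma=\sum|h_a|^2d\omega$.

In a minimal model write $c=\sum c_ns^n$. By (10), both $\Pi_n-c_n$ and the right side of (22) are explicit polynomials in $a_1,\dots,a_n,K_0,\dots,K_{n-1}$. The last part of Result B then shows that **(22) is the optimal lower bound on the pure power coefficient $c_n$ in terms of the $2n$ logarithmic constants.**

For $n=1$, equation (22) reads

$$
\Pi_1\ge\frac{\pi\rho_0}{32M^2}\Big[\mu_Q^2+\frac18+\Big(16M^2G_M'(0)-\frac{\mu_Q}2\Big)^2+\frac18\Big(16M^2G_E'(0)+\frac12\Big)^2\Big].
\tag{23}
$$

In the minimal class it reads

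$$
\Pi_1\ge\frac{\pi\rho_0}{256\,\varepsilon M^2}\Big[1+\Big(16M^2F'(0)-\frac12+\varepsilon\Big)^2\Big],
\tag{24}
$$

where

$$
F'(0)=a_1+K_0\,j_D(0),\qquad
\Pi_1=c_1+\frac{\rho_0}{5M^2}+2a_1\,j_D(0)+K_0\,j_D(0)^2 .
$$

**The two-point function alone.** We need the mean value

$$
\int\ln|t-x|\,d\omega(t)=2\ln\big|2M+\sqrt{4M^2-x}\,\big| ,
\tag{25}
$$

which is Poisson's formula in the variable $\sqrt{t-4M^2}$. For $x\ge4M^2$ the right side is $\ln x$.

Let $\sigma'=\pi\rho\tan(\theta/2)/t$ be the density of $\sigma$ with respect to $\omega$, and let $H_0^2=\sum_ah_a(0)^2$. The function $\sum_ah_a(0)h_a/H_0$ lies in $H^2$ and equals $H_0$ at the origin. Its squared modulus on the circle is at most $\sigma'$. Jensen's inequality and (25) give

$$
H_0^2\le\exp\int\ln\sigma'\,d\omega=\frac{\pi}{16M^2}\exp\int\ln\rho\,d\omega .
\tag{26}
$$

Conversely, suppose that (26) holds. Let $O$ be the real outer function with $|O|^2=\sigma'$, so that $O(0)^2$ equals the right side of (26). Then $h_a=h_a(0)\,O/O(0)$ is admissible. Inserting (16) and using Result B, we obtain the following.

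**Result C.** *A function of the form (14) is a limit of causal models with magnetic moments tending to $\mu_Q$ if and only if*

$$
\boxed{\ \exp\int_{4M^2}^\infty\frac{2M\,dt}{\pi t\sqrt{t-4M^2}}\,\ln\frac{\rho(t)}{\rho_0}\ \ge\ C,\qquad C=\frac12\Big(\mu_Q^2+\frac18\Big).\ }
\tag{27}
$$

*For minimal models the criterion is the same, with $C=(5+2\sqrt6)/16$.*

For any continuous $w\ge0$ on $[4M^2,\infty]$, the inequality between arithmetic and geometric means now gives

$$
\int w\,d\sigma\ \ge\ \frac{\pi\rho_0C}{16M^2}\,\exp\int\ln w\,d\omega .
\tag{28}
$$

This is optimal. Take $d\sigma\propto d\omega/(w+\delta)$, normalized to saturate (27), and let $\delta\to0$.

For example, $w=Q^2t^2/(t+Q^2)^2$ gives the optimal bound on the Adler function,

$$
-Q^2\frac{d\Pi}{dQ^2}\ \ge\ \frac{16\pi\rho_0\,C\,M^2Q^2}{\big(2M+\sqrt{4M^2+Q^2}\,\big)^4}.
\tag{29}
$$

## 6 Phenomenology of the vector channel.

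We take $N_c=3$, $M=265$ MeV and $\Lambda=1.165$ GeV, as in [5]. The numbers below follow by direct substitution in the formulas above.

### 6.1 The fitted logarithmic correction

In the parametrization of [6], $a_1=-\beta_\Gamma^1/\Lambda^2$ and $K_0j_D(0)=1/M_V^2$. The values quoted there are $\beta^1_\Gamma=-0.75$ and $M_V=0.811$ GeV. They give $F'(0)=2.07\ {\rm GeV}^{-2}$, and (24) requires

$$
\Pi_1\ge0.207\ {\rm GeV}^{-2}.
\tag{30}
$$

If a Pauli form factor with $F_2(0)=F_2'(0)=0$ is allowed, (23) still gives $\Pi_1\ge0.193\ {\rm GeV}^{-2}$.

In our normalization $\Pi_1$ is the light-quark connected slope of the hadronic vacuum polarization. The lattice result of [18], including its finite volume correction, is $0.167(5)\ {\rm GeV}^{-2}$.

Hence no choice of pure power terms or higher operators reconciles these constants with that slope in a causal model. Keeping $M_V$ fixed and requiring only $\Pi_1\le0.18\ {\rm GeV}^{-2}$, equation (24) gives $\beta_\Gamma^1\ge-0.55$.

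The fitted constants may still describe the window in which they were fitted. They cannot also be the Taylor coefficients of a causal model with the physical slope. As in [5], this comparison neglects corrections in $1/N_c$ and in the current quark masses.

### 6.2 Narrow resonances

Since $C\ge1/16$, a causal model cannot approach a spectrum whose continuous part vanishes on an interval above $4M^2$. This excludes the discrete spectrum of large-$N_c$ QCD. It also excludes the lowest meson dominance spectrum of [9], which consists of one pole at $m_V^2$ and a continuum $\rho_0$ above $s_0>4M^2$.

The obstruction appears in a few Euclidean derivatives. For $m_V^2\ge4M^2$, take $w=(t-m_V^2)^2/t^3$ in (28):

$$
\Pi_2-2m_V^2\Pi_3+m_V^4\Pi_4\ \ge\ \frac{\pi\rho_0\,C\,m_V^4}{(16M^2)^4}.
\tag{31}
$$

The pole drops out of the left side, and the continuum gives

$$
\rho_0\Big(\frac1{2s_0^2}-\frac{2m_V^2}{3s_0^3}+\frac{m_V^4}{4s_0^4}\Big).
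$$

For $m_V^2=0.6\ {\rm GeV}^2$ and $s_0=1.5\ {\rm GeV}^2$, this equals $0.12\,\rho_0\ {\rm GeV}^{-4}$. For $\mu_Q=1$, the right side of (31) is $0.40\,\rho_0\ {\rm GeV}^{-4}$. The inequality fails by more than a factor of three, and it fails for all $|\mu_Q|\ge1/2$.

## 7 Conclusions.

The vector two-point function of the QR model is given to all orders by (9). Its logarithmic terms depend on finitely many constants at each order and obey the recursion (12). The quark-antiquark cut survives in every convergent tower. These statements need no assumption about energies above the cutoff.

With analyticity and unitarity added, the limits of the model are exactly the admissible sets (17). The pure power corrections then obey the optimal bounds (22), and the two-point function is restricted only by (27).

These results concern one channel at leading order in $1/N_c$, and section 5 assumes that there is no vector bound state. The models we construct are causal in this channel. We do not claim that they extend to complete field theories, or that their couplings stay bounded along the approximating sequences. Short-distance constraints that relate several Green's functions may restrict the tower further.

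## A The quark loop

The transverse part of a loop with two polynomial vertices is analytic in the cut plane and polynomially bounded. Its discontinuity therefore fixes it up to a polynomial.

Let $p_1,p_2$ be the momenta of the cut lines, and let $k=(p_1-p_2)/2$, so that $k^2=M^2-s/4$. Put $(u_M,u_E)^T=S(u_1,u_2)^T$. On shell the vertex (5) is

$$
{\cal V}^\mu=u_M\gamma^\mu-u_2k^\mu/M .
$$

The trace is

$$
\begin{aligned}
&-{\rm tr}\big[(\hat p_1+M){\cal V}^\mu(\hat p_2-M){\cal V}_\mu\big]\\
&\quad=4(s+2M^2)u_M^2+4(s-4M^2)u_Mu_2+\frac{(s-4M^2)^2}{2M^2}u_2^2\\
&\quad=4s\,u_M^2+8M^2u_E^2 .
\end{aligned}
$$

Colour, phase space and the average over three polarizations supply the factor $N_c\beta/48\pi$. The imaginary part of the loop is thus

$$
\pi s\,(\rho_Mu_M^2+\rho_Eu_E^2)=\pi s\,\rho_0\beta\;u^T\Omega\,u .
$$

The result for two different vertices follows by bilinearity. Since ${\rm Im}\,L=\pi\beta$, this is the imaginary part of $s\,u^Tju$, with $j$ given by (6).

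## B A Lagrangian with given $c$, $f$ and $K$

Choose a real analytic function $b$ on $|s|<\Lambda^2$, with $b(0)=1$, such that $bc$, $bf$ and $bK$ are analytic.

Introduce two vector fields $W=(W^1,W^2)$, coupled to the Dirac and Pauli vertices respectively. Take $u_0=f(0)$, so that the total quark vertex is $F=f(0)v+W$. Add vector fields $Y=(Y^1,Y^2)$, $Z_1$ and $Z_2$, which have no quark coupling. Choose ${\cal L}_B$ so that the local part of the quadratic form is

$$
s\,c(0)v^2+2b\,Y^T\big[(f-f(0))v-W\big]+b^2\,Y^TKY+2Z_1(sv-bZ_2)+b^2\,\frac{c-c(0)}{s}\,Z_2^2 .
$$

All coefficients are analytic in the disc, and the mass matrix is invertible at $s=0$. Every term containing $v$ has a factor of $s$, so it can be written covariantly with the field strength $\Gamma_{\mu\nu}$.

Eliminating $Z_1$ and $Z_2$ turns the first term into $s\,c\,v^2$. After adding the loop term $sF^TjF$, the equations for $W$ and $Y$ are

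$$
bY=sjF,\qquad F=fv+bKY .
$$

The stationary value is $s\,c\,v^2+s\,v\,f^TjF$. This reproduces (9).

## C The approximation of the denominator

Let $D^*$ be analytic for $|z|<1$ and continuous for $|z|\le1$, with real Taylor coefficients. We show that it is a uniform limit of functions $D$ of the same kind that obey $D(0)=D^*(0)$ and (19), with

$$
N(s)=(s-4M^2)^2x^4\,T(x),\qquad x=\frac1{s+\Lambda^2},
$$

and $T$ a real polynomial. Taking Fejér means, we may assume that $D^*$ is a polynomial in $z$.

Suppose that $y(\theta)$ is smooth on $[0,\pi]$ and vanishes at both ends, with sine coefficients $y_k$. The Cauchy–Schwarz inequality gives

$$
\sup_{|z|\le1}\Big|\sum_{k\ge1}y_kz^k\Big|\le\sum_{k\ge1}|y_k|\le{\rm const}\cdot\|y'\|_{L^2}.
$$

It therefore suffices to approximate $y={\rm Im}\,D^*(e^{i\theta})$, in the norm $\|y'\|_{L^2}$, by functions $\psi(\theta)\,T(x(\theta))$, where

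$$
\psi=-\pi t\,\rho_a\,(t-4M^2)^2x^4 .
$$

We then define $D$ as $D^*(0)$ plus the power series built from the sine coefficients of $\psi T$.

Smooth functions with compact support in $(0,\pi)$ are dense for this norm, so we may take $y$ to be one of them. The functions $\psi$ and $x$ are smooth on $[0,\pi]$. The function $\psi$ vanishes exactly at the two ends, and $dx/d\theta\ne0$ in the interior.

Hence $y/\psi$ is a smooth function of $x$ on $I=[0,(4M^2+\Lambda^2)^{-1}]$. By the Weierstrass theorem it can be approximated in $C^1(I)$ by polynomials $T$. Then $\psi T\to y$ in $C^1[0,\pi]$, as required.

The point $s=0$ corresponds to $x_0=1/\Lambda^2$, which lies outside $I$. To prescribe the first $l$ Taylor coefficients of $N$, write $T=T_0+(x-x_0)^lT_1$, where $T_0$ produces these coefficients. It remains to approximate $(y/\psi-T_0)/(x-x_0)^l$ by $T_1$ in $C^1(I)$, which is again possible by the Weierstrass theorem.
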